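\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\bil}[2]{\langle #1,#2\rangle}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PG}{\ensuremath{\mathbf{G}}}

\begin{document}

\title[Tensor products of coreflexive coalgebras]{Rational Modules and Tensor Products of Coreflexive Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a coalgebra over an infinite field $k$, with $\dim C\le|k|$ in characteristic zero and $\dim C<|k|$ otherwise. All finite dimensional $C^*$--modules are rational if and only if every open ideal of $C^*$ has the form $FC^*+C^*F$ with $F$ finite dimensional. As a consequence, the tensor product of such a coreflexive coalgebra with any coreflexive coalgebra is coreflexive. For $\mathbb{Q}$--coalgebras of dimension $\aleph_1$, the same tensor product problem is undecidable in ZFC.
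\end{abstract}

\maketitle

\section*{Introduction}

Whether a finite dimensional module over a convolution algebra is rational can come down to a question on ranks of matrices. Take the quiver with vertices $s,t,m_1,m_2,\dots$, having $a_n$ arrows from $s$ to $m_n$ and $b_n$ arrows from $m_n$ to $t$. Let $C$ be its path coalgebra and let $I\subseteq C^*$ be the annihilator of $s$ and $t$. A functional supported on the paths of length two is a sequence of $a_n\times b_n$ matrices, and it lies in $I^2$ exactly when their ranks are bounded. For $a_n=b_n=n$ this produces a two dimensional $C^*$--module which is not rational. If instead $(a_n,b_n)$ is alternately $(1,n)$ and $(n,1)$, then every finite dimensional $C^*$--module is rational, although $I$ is finitely generated neither as a left nor as a right ideal. The two sides have to be used together: $I=FC^*+C^*F$ for a finite dimensional subspace $F$.

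Abuhlail, G\'omez-Torrecillas and Lobillo \cite{AGL} studied rational modules for the finite dual $A^\circ$ of an algebra over a noetherian commutative ring. For algebras with their property $\mathbf{P_\ell}$, they identify the $A^\circ$--comodules with the rational modules over $A$, and also with those over the completion $\hat A=A^{\circ*}$ \cite[Theorem 2.17, Remark 4.5]{AGL}. They further prove that $(A\otimes B)^\circ\cong A^\circ\otimes B^\circ$ \cite[Theorem 4.10]{AGL}. One would like to know when all finite modules over the complete algebra are rational, and whether the tensor formula then survives completion. Over a field, a coalgebra $C$ is called \emph{coreflexive} when all finite dimensional $C^*$--modules are rational \cite{Taft,Radford}. The second question asks whether the tensor product of coreflexive coalgebras $C$ and $C'$ is coreflexive, that is, whether
\[
(C^*\mathbin{\hat\otimes}C'^*)^\circ\cong C^{*\circ}\otimes C'^{*\circ}.
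\]

This problem goes back to the work of Taft, Radford and Heyneman in the 1970s, and it is recorded as open in \cite{DIN}. Coreflexivity has a topological description by products of open ideals \cite{HR,Iovanov}, but that description does not pass to tensor products in any evident way. The answer was known to be positive if one factor is strongly coreflexive, so that the cofinite ideals of its dual are finitely generated on one side (see \cite{Radford,HR}). D\u{a}sc\u{a}lescu, Iovanov and N\u{a}st\u{a}sescu \cite{DIN} proved it when both factors embed in path coalgebras of quivers with finitely many paths between any two vertices. We know of no earlier positive result without a finiteness hypothesis of this kind.

In Section 2 we show that the example above is typical. Suppose that $\dim C<|k|$, or that $\dim C\le|k|$ and $k$ has characteristic zero. Then $C$ is coreflexive if and only if every open ideal of $C^*$ can be written as $FC^*+C^*F$ with $F$ finite dimensional (Theorem \ref{criterion}). The main step is an infinite dimensional form of Terracini's lemma (see \cite{Zak}), obtained from the classical arguments of generic smoothness and of Bertini's theorem. In Section 3 we deduce that the tensor product of such a coalgebra with an \emph{arbitrary} coreflexive coalgebra is coreflexive. This covers, for instance, all coreflexive complex coalgebras with at most continuum many simple subcoalgebras. We also obtain a rationality theorem over affine base rings, in the setting of \cite{AGL}.

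Section 4 shows that the bound on the dimension cannot be raised by a proof in ZFC. Over $\mathbb{Q}$, the first dimension not covered is $\aleph_1$, and there the tensor product problem is \emph{undecidable} (Theorem \ref{independent}). Under Martin's axiom and the negation of the continuum hypothesis we construct a counterexample, while in another model of set theory the criterion of Section 2 remains true. The use of ladder systems is borrowed from the work of Shelah and of Devlin and Shelah on Whitehead's problem \cite{Shelah,DS}. The cases which we do not settle are listed in Remark \ref{open}.

\section{Preliminaries and Conventions}

Throughout, $k$ is an infinite field of cardinality $|k|$, and $\otimes$, $\Hom$ and duals are taken over $k$. Let $C$ be a coalgebra with coradical $C_0$, and put $A=C^*$. For an algebra $B$ we give $\Hom(C,B)$ the convolution product. An element of $\Hom(C,B)$ is invertible if and only if its restriction to $C_0$ is, and the Jacobson radical of $A$ is $C_0^\perp$ \cite[5.2.9, 5.2.10]{Montgomery}. Here $X^\perp\subseteq A$ denotes the annihilator of a subspace $X\subseteq C$.

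A subspace of $A$ is \emph{open} if it contains $X^\perp$ for some finite dimensional $X$, and \emph{cofinite} if it has finite codimension. The open ideals are the ideals $D^\perp$ with $D$ a finite dimensional subcoalgebra. We will use that, for any linear map $\theta$, the image of its transpose is $(\ker\theta)^\perp$.

\begin{definition}
The coalgebra $C$ is \emph{coreflexive} if the canonical map $C\to A^\circ$ is bijective. Equivalently, every cofinite ideal of $A$ is open; equivalently, every finite dimensional left $A$--module is rational.
\end{definition}

The following facts are known (see \cite{Radford,HR}). Their proofs are short, so we recall them.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $C$ is coreflexive, then the square of every open ideal of $A$ is open.
\item If $C_0$ is coreflexive and the square of every open ideal is open, then $C$ is coreflexive.
\item A cosemisimple coalgebra of dimension at most $|k|$ is coreflexive. So is a coalgebra spanned by $\aleph_1$ group-like elements.
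\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I$ be an open ideal and let $X\subseteq C$ be the common kernel of the elements of $I^2$. Take a linear map $\phi:A\to k$ with $\phi(I^2)=0$. For $y\in I$, the scalar $\phi(ayb)$ depends only on the classes of $a$ and $b$ in $A/I$. Hence the ideal $\{y\in I\mid\phi(AyA)=0\}$ is cofinite, and $\phi\in A^\circ$. So $\phi$ is the evaluation at an element of $X$. It follows that $I^2=X^\perp$, that $A/I^2=X^*$, and that $X\to X^{**}$ is onto. Therefore $X$ is finite dimensional.

(2) Let $\mathfrak a$ be a cofinite ideal and let $I$ be the preimage of the radical of $A/\mathfrak a$. Then $I$ contains $C_0^\perp$, so it is open. All the ideals $I^{2^n}$ are open, and one of them lies in $\mathfrak a$.

(3) Let $C=\bigoplus C_i$ with $C_i$ simple, and choose distinct scalars $c_i$. A cofinite ideal of $\prod C_i^*$ contains $(f(c_i))_i$ for some nonzero polynomial $f$. Since $f(c_i)\ne0$ for almost all $i$, the ideal is open.

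Now let $|Y|=\aleph_1$. A cofinite ideal of $k^Y$ is a finite intersection of cofinite maximal ideals, each given by an ultrafilter. If such an ultrafilter is not principal, then it is not countably complete, by Ulam's theorem. So $Y$ has a countable partition into sets outside the ultrafilter. A function with distinct constant values on the pieces is transcendental modulo the maximal ideal, a contradiction.
\end{proof}

\section{Rational modules and finite generation}

\subsection{Subspaces of a tensor product}

Let $P$ and $Q$ be vector spaces and let $L$ be a subspace of $P\otimes Q$. A \emph{system of length $r$} is a tuple $\sigma=(u_1,\dots,u_r;w_1,\dots,w_r)$ with $u_i\in P^*$ and $w_i\in Q^*$. For $z\in P\otimes Q$ put $\bil{\sigma}{z}=\sum_i(u_i\otimes w_i)(z)$, and let
\[
\NN(\sigma)=\{z\in L\mid (u_i\otimes id)(z)=0\text{ and }(id\otimes w_i)(z)=0\text{ for all }i\}.
\]

\begin{definition}
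The system $\sigma$ \emph{represents} $\lambda\in L^*$ if $\bil{\sigma}{z}=\lambda(z)$ for all $z\in L$. We call $L$ \emph{represented} if every $\lambda\in L^*$ is represented by some system, and \emph{separated} if $\NN(\sigma)=0$ for some system $\sigma$.
\end{definition}

\begin{remark}\label{critical}
Fix bases of $P$ and $Q$, and call \emph{coordinates} of $\sigma$ the values of the $u_i$ and $w_i$ on these bases. Then $\bil{\sigma}{z}$ is a polynomial in finitely many coordinates of $\sigma$. Its partial derivatives are the coordinates of the vectors $(u_i\otimes id)(z)$ and $(id\otimes w_i)(z)$. Thus $z\in L$ belongs to $\NN(\sigma)$ if and only if the differential of $\bil{-}{z}$ vanishes at $\sigma$.

Concatenating two systems intersects their spaces $\NN$. A finite dimensional subspace of $P\otimes Q$ is separated, since it lies in $P'\otimes Q$ with $P'$ finite dimensional. Hence $L$ is separated as soon as some $\NN(\sigma)$ is finite dimensional.
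\end{remark}

We want to show that represented spaces are separated. The method is to choose $\lambda$ so general that any system representing it will do.

\begin{lemma}\label{sard}
Assume $\operatorname{char}k=0$. Let $f_1,\dots,f_n,g$ be polynomials in $m$ variables and let $c_1,\dots,c_n\in k$. Then $g$ takes only finitely many values on the set of points of $k^m$ at which $f_i=c_i$ for all $i$ and $dg$ is a linear combination of $df_1,\dots,df_n$.
\end{lemma}

\begin{proof}
We may suppose that $k$ is algebraically closed. The set is constructible, so it is a finite union of smooth irreducible locally closed subvarieties. On each of them the $f_i$ are constant. Hence the $df_i$, and with them $dg$, vanish on its tangent spaces. In characteristic zero this forces $g$ to be constant there.
\end{proof}

\begin{proposition}\label{charzero}
Assume $\operatorname{char}k=0$ and $\dim L\le|k|$. If $L$ is represented, then it is separated.
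\end{proposition}

\begin{proof}
We may suppose that $\kappa=\dim L$ is infinite. Let $(z_\alpha)_{\alpha<\kappa}$ be a basis of $L$. We choose scalars $c_\alpha$ by recursion. Given a finite set $F\subseteq\alpha$ and $r\ge1$, consider the systems $\sigma$ of length $r$ such that
\[
\bil{\sigma}{z_\beta}=c_\beta\quad(\beta\in F)\qquad\text{and}\qquad
\NN(\sigma)\cap\Big(z_\alpha+\sum_{\beta\in F}kz_\beta\Big)\ne\varnothing .
\]
By Remark \ref{critical} and Lemma \ref{sard}, the values $\bil{\sigma}{z_\alpha}$ at these systems form a finite set $\Sigma(F,r)$. Take the union of these sets over all $F$ and all integers $r\le\alpha$. It is finite if $\alpha$ is finite, and otherwise it has cardinality at most $|\alpha|<|k|$. Choose $c_\alpha$ outside this union.

Define $\lambda(z_\alpha)=c_\alpha$, and let $\sigma$ be a system of length $r$ representing $\lambda$. Let $0\ne z\in\NN(\sigma)$ and let $\alpha$ be the largest index occurring in $z$. Then $c_\alpha\in\Sigma(F,r)$ for some $F$, and so $\alpha<r$. Thus $\NN(\sigma)$ is finite dimensional.
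\end{proof}

Lemma \ref{sard} is false in positive characteristic. There we use that the tangent space to a determinantal variety is known in every characteristic.

\begin{proposition}\label{anychar}
Assume $\dim L<|k|$. If $L$ is represented, then it is separated.
\end{proposition}

\begin{proof}
We may again suppose that $\dim L$ is infinite. Fix bases of $P$ and $Q$ and a basis $(z_\alpha)$ of $L$. The coordinates of the $z_\alpha$ generate a subfield $k_0$ with $|k_0|<|k|$. So we can choose $\lambda\in L^*$ whose values $c_\alpha=\lambda(z_\alpha)$ are algebraically independent over $k_0$. Let $\sigma$ represent $\lambda$, and suppose that $\NN(\sigma)\neq0$.

After renumbering, $\NN(\sigma)$ contains an element $z=a_1z_1+\dots+a_nz_n$ with $a_1=1$. Put $K=k_0(a_2,\dots,a_n)$ and $d=\trdeg(K/k_0)$. The matrix of $z$ has entries in $K$. Hence $z=\sum_jp_j\otimes q_j$, where the $p_j$ and the $q_j$ are linearly independent families with coordinates in $K$. As $z\in\NN(\sigma)$, we have $u_i(p_j)=w_i(q_j)=0$ for all $i,j$.

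Let $\partial$ be a $k_0$--derivation of $K$. Applying it to coordinates gives
\[
\sum_i\partial(a_i)z_i=\sum_j(\partial p_j\otimes q_j+p_j\otimes\partial q_j),
\]
and $\bil{\sigma}{-}$ vanishes on the right hand side. Therefore
\[
\sum_i\partial(a_i)c_i=0,\qquad\text{and also}\qquad\sum_ia_ic_i=\bil{\sigma}{z}=0 .
\]
The $k_0$--derivations of $K$ form a $K$--space of dimension at least $d$, and each is determined by its values on the $a_i$. Moreover $\partial(a_1)=0$, while $a_1=1$. So $c_1,\dots,c_n$ satisfy $d+1$ independent $K$--linear relations. Their transcendence degree over $k_0$ is then at most $d+(n-d-1)<n$, a contradiction.
\end{proof}

\subsection{The criterion}

\begin{definition}[Property \PG]
The coalgebra $C$ has property \PG{} if every open ideal $I$ of $A$ contains a finite dimensional subspace $F$ such that $I=FA+AF$.
\end{definition}

It is enough to check this on a cofinal family of open ideals, since $F$ may be enlarged by a finite dimensional subspace. For a finite dimensional subcoalgebra $D$, let $L_D$ be the image of the map
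\[
C\xrightarrow{\ \Delta\ }C\otimes C\longrightarrow C/D\otimes C/D .
\]

\begin{proposition}\label{translate}
\begin{enumerate}
\item If $C$ is coreflexive, then every $L_D$ is represented.
\item If $C$ is coreflexive and every $L_D$ is separated, then $C$ has property \PG.
\item If $C$ has property \PG{} and $C_0$ is coreflexive, then $C$ is coreflexive.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $I=D^\perp=(C/D)^*$ and let $X$ be the kernel of $C\to L_D$. Then $X$ is the common kernel of the elements of $I^2$. Under the identification $L_D^*=X^\perp$, the restriction of $u\otimes w$ to $L_D$ is the product $uw$, for $u,w\in I$.

(1) By Lemma \ref{basic}, $I^2$ is open. Hence $I^2=X^\perp$, which says that $L_D$ is represented.

(2) If $\NN(\sigma)=0$, then the map $L_D\to(C/D)^{2r}$ with components $u_i\otimes id$ and $id\otimes w_i$ is injective. Its transpose is onto, so
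\[
I^2=X^\perp=\sum_iu_iI+\sum_iIw_i .
\]
Let $F$ be spanned by the $u_i$, the $w_i$ and a complement of $I^2$ in $I$. This space is finite dimensional, and $I=FA+AF$.

(3) If $I=FA+AF$, then $FI+IF$ is cofinite, because $I$ is. It is also the image of the transpose of a linear map $C\to(C/D)^{2\dim F}$, so it is the annihilator of a subspace of $C$. Hence it is open, and so is $I^2\supseteq FI+IF$. Now apply Lemma \ref{basic}(2).
\end{proof}

Let us call $C$ \emph{small} if $\dim C<|k|$, or if $\dim C\le|k|$ and $\operatorname{char}k=0$.

\begin{theorem}\label{criterion}
A small coalgebra is coreflexive if and only if it has property \PG.
\end{theorem}

\begin{proof}
We have $\dim L_D\le\dim C$. So a small coreflexive coalgebra has property \PG{} by Propositions \ref{charzero}, \ref{anychar} and \ref{translate}. The converse follows from Proposition \ref{translate}(3) and Lemma \ref{basic}(3).
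\end{proof}

\begin{remark}
For a coreflexive coalgebra, smallness is a condition on the coradical. Indeed, a finite dimensional subcoalgebra $D$ is annihilated by some $I^{2^n}$, where $I=(D\cap C_0)^\perp$, and these ideals are open. Hence $\dim C$ is at most the larger of $\aleph_0$ and the number of simple subcoalgebras.
\end{remark}

\section{An application: tensor products and change of base}

Property \PG{} is useful because it survives the introduction of arbitrary coefficients. For an algebra $B$ we regard $A$ as a subalgebra of $\Hom(C,B)$.

\begin{lemma}\label{coefficients}
Assume that $C$ has property \PG. Let $B$ be a nonzero algebra and let $D\subseteq C$ be a finite dimensional subcoalgebra. An ideal of $\Hom(C,B)$ which contains $D^\perp$ contains $\Hom(C/D,B)$.
\end{lemma}

\begin{proof}
Write $D^\perp=\sum_{i=1}^r(u_iA+Au_i)$ with $u_i\in D^\perp$. Let $\theta:C\to C^{2r}$ have the components $(u_i\otimes id)\Delta$ and $(id\otimes u_i)\Delta$. The image of its transpose is $D^\perp$, so $\ker\theta=D$. Every linear map $f:C\to B$ vanishing on $D$ therefore factors through $\theta$. This means that $f=\sum_i(u_if_i+f_i'u_i)$ for some $f_i,f_i'\in\Hom(C,B)$.
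\end{proof}

\begin{theorem}\label{tensor}
Let $C$ and $C'$ be coreflexive coalgebras. If $C$ has property \PG, in particular if $C$ is small, then $C\otimes C'$ is coreflexive.
\end{theorem}

\begin{proof}
Put $B=C'^*$, so that $(C\otimes C')^*=\Hom(C,B)$. Let $\mathfrak a$ be a cofinite ideal of this algebra. Its intersections with $A$ and $B$ are cofinite ideals. So they equal $D^\perp$ and $D'^\perp$ for finite dimensional subcoalgebras $D\subseteq C$ and $D'\subseteq C'$. By Lemma \ref{coefficients}, $\mathfrak a$ contains the kernel of the surjection $\Hom(C,B)\to D^*\otimes B$. The image of $\mathfrak a$ contains $1\otimes D'^\perp$, hence $D^*\otimes D'^\perp$. Thus $\mathfrak a\supseteq(D\otimes D')^\perp$, and $\mathfrak a$ is open.
\end{proof}

The same lemma gives rationality over a commutative base ring. Recall from \cite[Definition 4.1]{AGL} that an $R$--algebra $E$ has property $\mathbf{P_\ell}$ if every left ideal with $R$--finite quotient contains one whose quotient is finitely generated and projective over $R$.

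\begin{theorem}\label{rings}
Let $C$ be coreflexive with property \PG, for instance small and coreflexive. Let $R\neq0$ be a finitely generated commutative $k$--algebra, and let $E=\Hom(C,R)$ be the dual algebra of the $R$--coalgebra $R\otimes C$. Then every $E$--module which is finitely generated over $R$ is rational. Moreover, $E$ has property $\mathbf{P_\ell}$, and its finite dual over $R$ is $R\otimes C$.
\end{theorem}

\begin{proof}
Let $\mathfrak a$ be an ideal such that $E/\mathfrak a$ is finitely generated over $R$. Annihilators of $R$--finite modules are of this kind. We show that $\mathfrak a$ contains $\Hom(C/D,R)$ for some finite dimensional subcoalgebra $D$. All the assertions follow from this, because the quotient of $E$ by $\Hom(C/D,R)$ is the free $R$--module $D^*\otimes R$.

The ring $E/\mathfrak a$ is noetherian, so $\mathfrak a$ contains a finite product of primes $\mathfrak p\supseteq\mathfrak a$. Each $E/\mathfrak p$ is a prime affine PI algebra over $k$. Hence it is semiprimitive and has a nonzero finite dimensional quotient $M$ \cite[13.10.3]{MR}. The kernel of $E\to\Hom(C_0,R)$ lies in the Jacobson radical of $E$, so $E/\mathfrak p$ is a quotient of $\Hom(C_0,R)$.

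The map $A\to M$ has open kernel. So there is a central idempotent $e\in C_0^*$, supported on finitely many simple subcoalgebras, which maps to $1$ in $M$. Its image in the prime ring $E/\mathfrak p$ is a nonzero central idempotent, and therefore equals $1$. Thus $A\cap\mathfrak p$ is cofinite, hence open.

Let $I$ be the intersection of these finitely many open ideals. Then $I^{2^n}\subseteq\mathfrak a$ for some $n$, and $I^{2^n}$ is open by Lemma \ref{basic}. Lemma \ref{coefficients} finishes the proof.
\end{proof}

\begin{remark}
Theorem \ref{rings} fails for general noetherian $R$. If $C^*=k[[t]]$ and $R=k[[y]]$, then $E/(t-y)\cong R$ is not rational.
\end{remark}

\section{Examples}

Paths are written from left to right, and the comultiplication of a path coalgebra is deconcatenation. For a set $Y$ of vertices, $1_Y$ denotes the idempotent functional which is $1$ on $Y$ and $0$ on all other paths.

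\begin{example}
Take the quiver of the Introduction, and assume that $\min(a_n,b_n)\le r$ for all $n$. Let $D$ be spanned by the paths avoiding $Y=\{m_n\mid n>j\}$. Choose $u_1,\dots,u_r$, supported on the arrows into $Y$, which span the dual of the arrow space $s\to m_n$ whenever $n>j$ and $a_n\le r$. Choose $w_1,\dots,w_r$ in the same way for the arrows out of $Y$. The span $F$ of $1_Y$, the $u_i$ and the $w_i$ satisfies $D^\perp=FA+AF$. So $C$ has property \PG{} and is coreflexive. On the other hand, $D^\perp$ is a finitely generated right ideal only if the $a_n$ are bounded, and a finitely generated left ideal only if the $b_n$ are bounded. Both terms in $FA+AF$ are therefore needed in Theorem \ref{criterion}.
\end{example}

\subsection{The ladder coalgebra}

\emph{In this subsection $k$ is countably infinite, of any characteristic.} Let $\Lambda$ be the set of nonzero countable limit ordinals. For $n\ge1$ put $V=k^n$, and order $X=V\setminus\{0\}$ in type $\omega$. For each $\delta\in\Lambda$ fix a strictly increasing cofinal map $\eta_\delta:X\to\delta$.

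The quiver $\Gamma_n$ has vertices $s$, $t$, $p_\delta$, $p_{\delta x}$ and $q_\alpha$, where $\delta\in\Lambda$, $x\in X$ and $\alpha<\omega_1$. Its arrow spaces are
\[
s\xrightarrow{\ e_\delta(v)\ }p_\delta\xrightarrow{\ a_{\delta x}(v)\ }p_{\delta x}\xrightarrow{\ b_{\delta x}(v)\ }t,
\qquad
s\xrightarrow{\ y_\alpha\ }q_\alpha\xrightarrow{\ g_\alpha(M)\ }t .
\]
Here $y_\alpha$ is a single arrow, and the other symbols are linear in $v\in V$ or $M\in V\otimes V$. So the arrow spaces are copies of $V$, $k$ or $V\otimes V$. Let $\Gamma$ be the union of the $\Gamma_n$, with only $s$ and $t$ identified. The index $n$ is left out of the notation.

Let $C$ be the subspace of the path coalgebra of $\Gamma$ spanned by the vertices, the arrows, the paths $e_\delta(x)a_{\delta x}(v)$ and $a_{\delta x}(v)b_{\delta x}(v')$, and the elements
\[
z_{\delta x}(v\otimes v')=e_\delta(x)a_{\delta x}(v)b_{\delta x}(v')+y_\alpha g_\alpha(v\otimes v'),
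\qquad\alpha=\eta_\delta(x).
\]
Omitting the indices, we have
\begin{equation}\label{delta}
\Delta z=s\otimes z+e(x)\otimes a(v)b(v')+y\otimes g(v\otimes v')+e(x)a(v)\otimes b(v')+z\otimes t .
\end{equation}
It follows that $C$ is a subcoalgebra, of dimension $\aleph_1$. It is the direct sum of its components $C_{ij}$, where $i$ and $j$ are the initial and the final vertex. These components are finite dimensional, except for
\[
C_{p_\delta t}=\bigoplus_xa_{\delta x}(V)b_{\delta x}(V)
\qquad\text{and}\qquad
C_{st}=\bigoplus_{n,\delta,x}z_{\delta x}(V\otimes V).
\]
We refer to the summands displayed here as \emph{blocks}.

\begin{proposition}\label{fails}
The coalgebra $C\otimes C^{\mathrm{cop}}$ is not coreflexive.
\end{proposition}

\begin{proof}
Call a $4$--linear form on $V=k^n$ \emph{split} if it is the product of two multilinear forms in complementary nonempty sets of variables. These are the forms of partition rank at most one in the sense of \cite{Naslund}. A split form depends on at most $2n^3$ parameters. So the sums of fewer than $n/2$ split forms lie in a hypersurface of the $n^4$--dimensional space of all forms. As $k$ is infinite, there is a form $T_n$ which is not such a sum. We view $T_n$ as a bilinear form on $V\otimes V$.

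Let $I$ be the open ideal of $(C\otimes C^{\mathrm{cop}})^*$ annihilating $s\otimes s$, $s\otimes t$, $t\otimes s$ and $t\otimes t$. By Lemma \ref{basic} it suffices to show that $I^2$ is not open. Given $n_0$, define a functional $\lambda$ by
\[
\lambda\big(z_{\delta x}(M)\otimes z_{\delta'x'}(M')\big)=T_n(M,M')
\]
when both blocks belong to the same $\Gamma_n$, $n>n_0$ and $\delta<\delta'$. Let $\lambda$ be zero on all other pairs of blocks and on all other components. If $I^2$ is open, then $\lambda\in I^2$ for large $n_0$. Say $\lambda=\sum_{l=1}^r\phi_l\psi_l$ with $\phi_l,\psi_l\in I$. From now on we work in one $\Gamma_n$ with $n>\max(n_0,200r)$.

Let $z=z_{\delta x}(v_1\otimes v_2)$ and $z'=z_{\delta'x'}(v_3\otimes v_4)$, and put $\alpha=\eta_\delta(x)$, $\alpha'=\eta_{\delta'}(x')$. For $\phi,\psi\in I$, equation \eqref{delta} expands
\[
(\phi\psi)(z\otimes z')=\sum\phi(z_{(1)}\otimes z'_{(2)})\,\psi(z_{(2)}\otimes z'_{(1)})
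\]
into $25$ terms. Each term is a split form in $v_1,\dots,v_4$, unless one of its factors involves none of these variables. This happens for six terms. Two of them contain $\phi(s\otimes t)$ or $\psi(t\otimes s)$, and vanish. The other four are
\begin{align}
&\phi(e_\delta(x)\otimes t)\,\psi(a_{\delta x}(v_1)b_{\delta x}(v_2)\otimes z'),&&
\phi(z\otimes a_{\delta'x'}(v_3)b_{\delta'x'}(v_4))\,\psi(t\otimes e_{\delta'}(x')),\label{private}\\
&\phi(y_\alpha\otimes t)\,\psi(g_\alpha(v_1\otimes v_2)\otimes z'),&&
\phi(z\otimes g_{\alpha'}(v_3\otimes v_4))\,\psi(t\otimes y_{\alpha'}).\label{public}
\end{align}

Since $n>2r$, for each $\delta$ there is $x_\delta\in X$ such that
\[
\phi_l(e_\delta(x_\delta)\otimes t)=\psi_l(t\otimes e_\delta(x_\delta))=0\qquad(l=1,\dots,r).
\]
We have $\eta_\delta(x_\delta)<\delta$. By Fodor's lemma, there are $\delta_1<\delta_2<\delta_3<\delta_4$ for which the ordinals $\eta_{\delta_i}(x_{\delta_i})$ coincide. Write $z^i=z_{\delta_ix_{\delta_i}}$ and evaluate $\lambda$ at
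\[
(z^1-z^3)(v_1\otimes v_2)\otimes(z^2-z^4)(v_3\otimes v_4).
\]
By the definition of $\lambda$, the result is $T_n-T_n-0+T_n=T_n$. In the expansion of $\sum\phi_l\psi_l$, the terms \eqref{private} vanish by the choice of the $x_\delta$. The first term in \eqref{public} is the same for $z^1$ and $z^3$, and the second is the same for $z^2$ and $z^4$, so these terms cancel. Hence $T_n$ is a sum of at most $100r<n/2$ split forms, a contradiction.
\end{proof}

We need the following \emph{uniformization theorem}; see \cite[\S5]{DS} and \cite[Chapter VI, \S4]{EM}. Assume Martin's axiom MA and $2^{\aleph_0}>\aleph_1$. For each $\delta\in\Lambda$ let $\eta_\delta:\omega\to\delta$ be strictly increasing and cofinal, and let $c_\delta$ be a map from $\omega$ to a fixed countable set. Then there is a map $\gamma$ on $\omega_1$ such that, for every $\delta$, the equality $\gamma(\eta_\delta(i))=c_\delta(i)$ holds for all but finitely many $i$.

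\begin{proposition}\label{MA}
Assume MA and $2^{\aleph_0}>\aleph_1$. Then $C$ and $C^{\mathrm{cop}}$ are coreflexive.
\end{proposition}

\begin{proof}
Coreflexivity is a condition on two-sided ideals, so it is enough to treat $C$. Let $\mathfrak a$ be a cofinite ideal of $A=C^*$. The functionals supported on the vertices form a subalgebra, dual to the coalgebra spanned by the vertices. By Lemma \ref{basic}(3), there is a finite set $Y\ni s,t$ of vertices such that $1-1_Y\in\mathfrak a$. So $\mathfrak a$ contains every functional supported on components that begin outside $Y$, and every functional supported on components that end outside $Y$.

Let $U\subseteq C$ be the sum of the finite dimensional components $C_{ij}$ with $i,j\in Y$ and of the blocks indexed by $(\delta,x)$ with $p_{\delta x}\in Y$. This space is finite dimensional, and we claim that $U^\perp\subseteq\mathfrak a$. It suffices to consider $f\in U^\perp$ supported on $C_{p_\delta t}$ with $p_\delta\in Y$, or on $C_{st}$.

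In the first case $f$ is a bilinear form on $V$ on each block, and it vanishes when $p_{\delta x}\in Y$. Hence $f=\sum_{i=1}^nu_iw_i$, where the $u_i$ are supported on the arrows $a_{\delta x}$ with $p_{\delta x}\notin Y$ and the $w_i$ on the arrows $b_{\delta x}$. The $u_i$ belong to $\mathfrak a$, and so does $f$.

In the second case put $f_{\delta x}=f\circ z_{\delta x}$, an element of the countable set $(V\otimes V)^*$. Apply the uniformization theorem in each $\Gamma_n$. We obtain $\gamma_\alpha\in(V\otimes V)^*$ such that, for each $\delta$,
\[
f_{\delta x}=\gamma_{\eta_\delta(x)}\qquad\text{for all but finitely many }x .
\]
This remains true if we replace $\gamma_\alpha$ by $0$ in the finitely many cases where $q_\alpha\in Y$, or $\alpha=\eta_\delta(x)$ with $p_{\delta x}\in Y$. Define $u(y_\alpha)=1$ for $q_\alpha\notin Y$ and $w(g_\alpha(M))=\gamma_\alpha(M)$, and extend both by zero. Then $uw\in\mathfrak a$. The functional $f'=f-uw$ is supported on $C_{st}$, lies in $U^\perp$, and for each $\delta$ the set $X_\delta=\{x\mid f'_{\delta x}\ne0\}$ is finite.

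As $k$ is infinite, there is $\ell_\delta\in V^*$ vanishing nowhere on $X_\delta$. For $p_\delta\notin Y$ and $x\in X_\delta$ put
\[
u'(e_\delta(v))=\ell_\delta(v),\qquad
w'(a_{\delta x}(v)b_{\delta x}(v'))=f'_{\delta x}(v\otimes v')/\ell_\delta(x),
\]
and extend by zero. Then $u'w'\in\mathfrak a$, and $f'-u'w'$ is supported on the finitely many blocks with $p_\delta\in Y$ and $x\in X_\delta$. For these blocks $p_{\delta x}\notin Y$. A functional on one such block is a sum of products of functionals on $C_{s\,p_{\delta x}}$ and on $C_{p_{\delta x}t}$, so it belongs to $\mathfrak a$. Therefore $f\in\mathfrak a$.
\end{proof}

\subsection{Undecidability in dimension $\aleph_1$}

We use the standard facts on countably closed forcing and product forcing in \cite[Chapters VII and VIII]{Kunen}. Start from a model $\mathcal V$ of the continuum hypothesis, and force with the countable partial functions from $\omega_2\times\omega_1$ to $\omega$. This forcing is countably closed and satisfies the $\aleph_2$--chain condition. Let $\mathcal V[G]$ be the extension.

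\begin{proposition}\label{forcing}
The following holds in $\mathcal V[G]$. If $k$ is countable of characteristic zero and $P$, $Q$ have dimension at most $\aleph_1$, then every represented subspace $L\subseteq P\otimes Q$ is separated.
\end{proposition}

\begin{proof}
The data $k,P,Q,L$ are coded by a subset of $\omega_1$. So, up to isomorphism, they belong to the model $\mathcal W$ generated by the part of $G$ on $\xi\times\omega_1$, for some $\xi<\omega_2$. Then $\mathcal V[G]$ is an extension of $\mathcal W$ by the countable partial functions on $(\omega_2\setminus\xi)\times\omega_1$. This forcing is countably closed in $\mathcal W$. We work in $\mathcal W$.

Index bases of $P$ and $Q$ by countable ordinals. Let $P_\alpha$ and $Q_\alpha$ be spanned by the basis vectors of index less than $\alpha$, and put $L_\alpha=L\cap(P_\alpha\otimes Q_\alpha)$. Choose a basis $Z$ of $L$ such that $Z_\alpha=Z\cap L_\alpha$ is a basis of $L_\alpha$ for every $\alpha$. Identify $Z$ with a subset of $\{\xi\}\times\omega_1$, and $\omega$ with $k$. The generic function then defines a functional $\dot\lambda$ on $L$. Since $L$ is represented in $\mathcal V[G]$, some condition $p_*$ forces that a system $\dot\sigma$, of a fixed length, represents $\dot\lambda$.

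Call a pair $(p,\alpha)$ \emph{exact} if $p$ extends $p_*$, the domain of $p$ meets $Z$ exactly in $Z_\alpha$, and $p$ decides the restriction of $\dot\sigma$ to $P_\alpha$ and $Q_\alpha$. The union of a countable chain of exact pairs is exact. Any condition extending $p_*$ extends to an exact pair with $\alpha$ as large as we wish. To see this, alternate $\omega$ times between enlarging $\alpha$ so that $Z_\alpha$ covers the domain in $Z$, and extending the condition so that it is defined on $Z_\alpha$ and decides the restriction. For an exact pair $(p,\alpha)$, membership of an element of $L_\alpha$ in $\NN(\dot\sigma)$ is decided by $p$.

\emph{Claim.} If $(p,\alpha)$ is exact and $\alpha\le\beta<\omega_1$, there is an exact pair $(p',\alpha')$ such that $p'$ extends $p$, $\alpha'>\beta$, and $p'$ forces $\NN(\dot\sigma)\cap L_\beta\subseteq L_\alpha$.

List $Z_\beta\setminus Z_\alpha$ as a finite or infinite sequence $z_1,z_2,\dots$. Substitute in $\bil{\sigma}{z_i}$ the coordinates of index less than $\alpha$, as decided by $p$. This gives a polynomial $f_i$ in the remaining coordinates. The same substitution turns $\bil{\sigma}{z}$ into a constant when $z\in L_\alpha$. By Lemma \ref{sard} we can choose $c_1,c_2,\ldots\in k$ successively so that, at every point where $f_1=c_1,\dots,f_i=c_i$, the differential $df_i$ is not a linear combination of $df_1,\dots,df_{i-1}$. Extend $p$ by $z_i\mapsto c_i$, and then to an exact pair $(p',\alpha')$ with $\alpha'>\beta$. At the values decided by $p'$ we have $f_i=c_i$ for all $i$, so the $df_i$ are linearly independent there. By Remark \ref{critical}, no element of $L_\beta\setminus L_\alpha$ lies in $\NN(\dot\sigma)$. This proves the claim.

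We have no control over the interval between $\beta$ and $\alpha'$. So we build two chains of exact pairs, each covering the gaps of the other. Start both chains at the same exact pair $(p_0,\alpha_0)$. At a successor stage, take the pair with the smaller ordinal (either one if they are equal), and apply the claim to it, with $\beta$ the ordinal of the other pair. At a countable limit stage take unions. The two ordinals then agree.

After $\omega_1$ stages, the values decided along the two chains define two systems $\sigma^0$ and $\sigma^1$. The intervals $[\alpha,\beta)$ to which the claim has been applied cover $[\alpha_0,\omega_1)$. Hence
\[
\NN(\sigma^0)\cap\NN(\sigma^1)\subseteq L_{\alpha_0}.
\]
In $\mathcal V[G]$ the space $L_{\alpha_0}$ is represented and has countable dimension. By Proposition \ref{charzero}, it is separated by a third system. The concatenation of the three systems separates $L$.
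\end{proof}

\begin{theorem}\label{independent}
Let $k$ be a countably infinite field.
\begin{enumerate}
\item Under MA and $2^{\aleph_0}>\aleph_1$, there are two coreflexive $k$--coalgebras of dimension $\aleph_1$ whose tensor product is not coreflexive.
\item In $\mathcal V[G]$, if $\operatorname{char}k=0$, every coreflexive $k$--coalgebra of dimension at most $\aleph_1$ has property \PG. Its tensor product with any coreflexive coalgebra is coreflexive.
\end{enumerate}
In particular, if ZFC is consistent, it neither proves nor refutes that the tensor product of two coreflexive $\mathbb{Q}$--coalgebras of dimension at most $\aleph_1$ is coreflexive.
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{fails} and \ref{MA}. Part (2) follows from Propositions \ref{translate} and \ref{forcing} and Theorem \ref{tensor}. Finally, MA together with $2^{\aleph_0}>\aleph_1$ is consistent relative to ZFC \cite[Chapter VIII]{Kunen}.
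\end{proof}

\begin{remark}\label{open}
Theorem \ref{independent} shows that the general tensor product statement is not a theorem of ZFC, and Theorem \ref{tensor} shows that over $\mathbb{Q}$ no counterexample has a factor of dimension less than $\aleph_1$. We have not decided whether ZFC alone yields a counterexample of some larger dimension. Our positive results also leave out finite fields, and the case $\dim C=|k|$ in positive characteristic.
\end{remark}

\end{document}
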